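\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H^3}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introagol}{Theorem \ref{thm:agol}}
\newtheorem*{introface}{Theorem \ref{thm:face}}
\newtheorem*{introdich}{Corollary \ref{cor:dichotomy}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{Horseshoes, virtual faces, and almost orientable fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agol asked whether every finite volume hyperbolic 3-manifold virtually fibers with orientable invariant foliations, that is, with stretch factor equal to the spectral radius of the monodromy on homology. We prove this up to an error which is exponentially small in the complexity of the fiber. One finite cover suffices, and the two quantities can be made to converge to any weak Perron number greater than one. The exact question remains open.

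The proof rests on a universality theorem for the boundary of a fibered cone, where the monodromies become endperiodic. Given any pseudo-Anosov suspension flow and any finite connected directed graph, some finite cover has a boundary class which vanishes on exactly one closed orbit for each cycle of the graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $M$ be the mapping torus of a pseudo-Anosov map and let $\varphi$ be its suspension flow. Fried showed that the fibrations transverse to $\varphi$ are given by the integral classes which are positive on all closed orbits \cite{Fri79,Fri82}. These lie in a polyhedral cone, the \emph{fibered cone} of $\varphi$.

An integral class $z$ on the boundary of this cone is dual to a surface almost transverse to $\varphi$ \cite{Mos91}. Cutting along the surface gives a depth one sutured manifold, and the orbits on which $z$ vanishes give the periodic orbits of its endperiodic monodromy. Landry, Minsky and Taylor showed that the growth rates of such sets of orbits account for the accumulation points of the stretch factors in the cone \cite{LMT23a}. They also showed that every atoroidal endperiodic map appears in this way in a suitable $M$ \cite{LMT23b}. Landry and Tsang \cite{LT23} gave an intrinsic model for this dynamics: a veering branched surface, whose cycles generate the dual of the foliation cone.

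In this paper we fix $M$ and $\varphi$ in advance, allow only finite covers, and ask which dynamics can appear on the boundary of the fibered cone. It turns out that every subshift of finite type does. This lets us prescribe the behavior of the nearby fibrations.

Our main application concerns the following question. For a pseudo-Anosov map $f$, write $\lambda(f)$ for the stretch factor and $\rho(f)$ for the spectral radius on first homology. Then $\rho(f)\le\lambda(f)$, with equality if and only if the invariant foliations are orientable \cite{BB07}. In his ICM address, Agol asked whether every finite volume hyperbolic 3-manifold has a virtual fibration with orientable foliations \cite{Ago14}.

It is not enough to lift a given fibration. McMullen proved that if $f$ has an interior singularity with an odd number of prongs, then the numbers $\rho(\tilde f)$, over all lifts $\tilde f$ to finite covers, stay a definite distance below $\lambda(f)$ \cite{McM13}. In the other direction, Liu \cite{Liu20} and Hadari \cite{Had20} proved that some lift has $\rho(\tilde f)>1$.

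\subsection{Summary of results}
A \emph{weak Perron number} is the spectral radius of a nonzero irreducible nonnegative integer matrix; see \cite{Lin84} for the arithmetic characterization.

\begin{introagol}
Let $M$ be a finite volume hyperbolic 3-manifold and let $\lambda>1$ be a weak Perron number. There are a finite cover $N$ of $M$, a constant $c>0$, and fibrations of $N$ with connected fibers $S_n$ and monodromies $f_n$, such that $|\chi(S_n)|\to\infty$ and
\[
|\lambda(f_n)-\lambda|+|\rho(f_n)-\lambda|\le e^{-c|\chi(S_n)|}.
\]
If $M$ is oriented and fibered, these fibrations can be taken transverse to the lift of the given suspension flow.
\end{introagol}

Thus $\sup\log\rho/\log\lambda=1$ over the virtual fibrations of every finite volume hyperbolic 3-manifold, and McMullen's gap fails to be uniform on some lift of every fibered cone.

This falls short of a full answer to Agol's question, which asks for equality. Our fibrations inherit any odd-pronged singular orbits of the flow we start with. For such flows on closed manifolds, an exponentially small error is the best one can achieve with a positive real leading eigenvalue (Proposition \ref{prop:sharp}).

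The theorem comes from the following statement. A \emph{signed graph} is a finite connected directed graph, containing at least one cycle, whose edges are labeled $\pm1$. The sign of a cycle is the product of its labels. A nonsingular closed orbit has sign $+1$ or $-1$ according to whether its return map preserves or exchanges the two unstable prongs. Call the signed graph \emph{admissible} for $\varphi$ if all labels are $+1$ or if $\varphi$ has an orbit of sign $-1$.

\begin{introface}
Let $\varphi$ be a pseudo-Anosov suspension flow on a closed oriented 3-manifold $M$, and let $\Gamma$ be an admissible signed graph. There are a finite cover $N$ and classes $z,\omega\in H^1(N;\Z)$ such that:
\begin{enumerate}
\item $z$ is nonnegative on the closed orbits of the lifted flow;
\item there is a bijection $c\mapsto\gamma_c$, respecting powers, from the cycles of $\Gamma$ to the closed orbits on which $z$ vanishes;
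\item $\gamma_c$ is nonsingular, its sign is the sign of $c$, and $\omega(\gamma_c)$ is the length of $c$.
\end{enumerate}
\end{introface}

Horseshoes are easy to find in $\varphi$. The content of the theorem is that one of them can be isolated by a cohomology class which is strictly positive on \emph{every} other closed orbit of the cover.

By varying $\Gamma$ we find all limiting relations between $\rho$ and $\lambda$. A \emph{virtual monodromy} of $\varphi$ is the return map to a connected cross section in a finite cover.

\begin{introdich}
Let $\varphi$ be a pseudo-Anosov suspension flow on a closed oriented 3-manifold. Either $\rho(f)=\lambda(f)$ for all virtual monodromies $f$ of $\varphi$, or both of the following hold.
\begin{enumerate}
\item The pairs $(\rho(f),\lambda(f))$ are dense in $\{(x,y):1\le x\le y\}$.
\item For any integers $c_1,\dots,c_m$, some virtual monodromy satisfies $\det(I-tf_*)\equiv1+c_1t+\dots+c_mt^m\pmod{t^{m+1}}$.
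\end{enumerate}
\end{introdich}

The closest precedent for our method is the work of Liu \cite{Liu20} and Hadari \cite{Had20}, who study extremal sets of closed orbits in finite covers in order to prevent cancellation in Lefschetz numbers. What is new here is that the extremal set is prescribed. We use a ping-pong argument in the style of Gitik \cite{Git99} and Baker--Cooper \cite{BC08}, together with Kahn--Markovic surfaces and Agol's separability theorem. The convergence of stretch factors to the growth rate of a face is an idea from \cite{LMT23a}; we reprove it to obtain a rate. Hillen, Loving and Wu have realized every weak Perron number as the stretch factor of an endperiodic map built for the purpose \cite{HLW}.

\subsection{Outline of paper}
Section \ref{sec:review} collects the known results we use. In Section \ref{sec:horseshoes} we build a horseshoe whose group is a Schottky group with quasi-Fuchsian walls. In Section \ref{sec:faces} we close these walls up, far from one another, in a finite cover, and subtract them from the fibered class. This proves Theorem \ref{thm:face}. Section \ref{sec:spectra} studies the classes $nz+\omega$ and proves the remaining results. We end with examples and questions.

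\medskip
\noindent\textbf{Notational conventions.}
\begin{itemize}
\item Cycles are closed directed paths up to cyclic rotation. Cycles and closed orbits may be traversed more than once.
\item $r(A)$ is the spectral radius of a matrix $A$.
\item The \emph{length} of a Laurent polynomial is the sum of the absolute values of its coefficients.
\end{itemize}

\section{Fibered cones and closed orbits}\label{sec:review}

Until Section \ref{sec:spectra}, $M$ is the mapping torus of an orientation-preserving pseudo-Anosov map of a closed oriented surface $S$, with stretch factor $\lambda_0$. Let $\varphi$ be the suspension flow, $G=\pi_1(M)$, and $\alpha\colon G\to\Z$ the class of the fibration. By Thurston's hyperbolization theorem we identify $\widetilde M$ with $\hyp$.

\subsection{Periodic elements}
The orbit space $\OO$ of the lifted flow is $\widetilde S$ with its singular flat structure. An element $g\in G$ acts on $\OO$ affinely. We order the flat coordinates so that its derivative is $\pm\operatorname{diag}(\lambda_0^{\alpha(g)},\lambda_0^{-\alpha(g)})$.

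Call $g$ \textbf{periodic} if $\alpha(g)>0$ and $g$ fixes a point of $\OO$. The fixed point is unique, since $g$ cannot preserve the geodesic joining two points. So for a finite index subgroup $G'$, the closed orbits in $\hyp/G'$ correspond bijectively to the $G'$-conjugacy classes of periodic elements of $G'$.

If the fixed point is nonsingular, the sign of the derivative there is the \textbf{sign} of $g$ and of its orbit. The fixed point index of the return map is minus the sign.

Let $h\colon\hyp\to\R$ lift the fibration, so that $h(gx)=h(x)+\alpha(g)$ and $h$ increases at unit speed along flow lines.

\begin{lemma}\label{lem:monotone}
There are $L,\kappa,C>0$ such that $|h(x)-h(y)|\le L(d(x,y)+1)$ for all $x,y$, and
\[
h(y)-h(x)\ge\kappa\, d(x,y)-C
\]
whenever $x$ precedes $y$ on the oriented axis of a periodic element.
\end{lemma}

\begin{proof}
Compactness of $M$ gives the first inequality. It also bounds the distance between two points of a flow line by an affine function of their difference in height. Hence flow lines, parametrized by $h$, are uniform quasigeodesics. The axis of a periodic element $g$ is therefore uniformly close to the flow line preserved by $g$.

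It follows that $|h(y)-h(x)|\ge\kappa\,d(x,y)-C$ along the axis, for uniform $\kappa$ and $C$. The pairs with $x$ preceding $y$ and $d(x,y)>C/\kappa$ form a connected set on which $h(y)-h(x)$ does not vanish. This function is positive at $(x,g^kx)$ for large $k$, so it is positive on the whole set. Enlarging $C$ takes care of the other pairs.
\end{proof}

\subsection{Review: cross sections}
Let $N$ be a finite cover of $M$. The lifted flow is again a pseudo-Anosov suspension. We use three standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Markov partitions; \cite{FLP79,Fri82}.) There is a finite strongly connected directed graph $\Phi$ with a map to $N$, under which each cycle is freely homotopic to a closed orbit. The resulting map from cycles to closed orbits is boundedly finite-to-one. Its image contains a multiple of every closed orbit, and omits only multiples of finitely many orbits.

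\item\label{F2} (Fried \cite{Fri79,Fri82}.) A primitive class $\eta\in H^1(N;\Z)$ which is positive on all closed orbits is dual to a connected cross section. Its return map $f_\eta$ is pseudo-Anosov, and minus its Euler characteristic is the Thurston norm of $\eta$. The number of fixed points of $f_\eta^k$ has growth rate $\lambda(f_\eta)$, so $\log\lambda(f_\eta)$ is the abscissa of convergence of the sum $\sum_\gamma e^{-s\eta(\gamma)}$ over closed orbits.

\item\label{F3} (See \cite{McM02}.) If $b_1(N)\ge2$, then $\det(I-tf_{\eta*})$ equals $(1-t)^2\Delta_N(t^\eta)$ up to a factor $\pm t^j$, where $\Delta_N$ is the multivariable Alexander polynomial. In particular its length is bounded independently of $\eta$.
\end{enumerate}

Represent $\eta$ by weights on the edges of $\Phi$. Let $B_\eta(s)$ be the matrix whose $(i,j)$ entry is the sum of $e^{-s\eta(e)}$ over the edges $e$ from $i$ to $j$. The sum of $e^{-s\eta(c)}$ over cycles lies between $\sum_k\tr B_\eta(s)^k/k$ and $\sum_k\tr B_\eta(s)^k$. By Perron--Frobenius theory it converges exactly when $r(B_\eta(s))<1$. The same holds for any subgraph of $\Phi$. So by \ref{F1} and \ref{F2}, for $s>0$,
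\begin{equation}\label{eq:radius}
r(B_\eta(s))<1\ \Longrightarrow\ \log\lambda(f_\eta)\le s,
\qquad\text{and}\qquad
r\bigl(B_\eta(\log\lambda(f_\eta))\bigr)=1.
\end{equation}

An integral class which is nonnegative on cycles can be represented by nonnegative integer weights. To see this, start with any integer weights and add the coboundary of the least weight of a directed path from a base vertex, with the appropriate sign.

\subsection{Review: hyperbolic geometry}
We use two deep theorems about the group $G$.

\begin{theorem}[Kahn--Markovic \cite{KM12}; see also \cite{BW12}]\label{thm:km}
Any two distinct points of $\partial\hyp$ are separated by the limit circle of a closed quasi-Fuchsian surface subgroup of $G$.
\end{theorem}

\begin{theorem}[Agol \cite{Ago13}]\label{thm:lerf}
If $J\le G$ is finitely generated and $Z\subset G$ is finite, there is a finite index subgroup $G'\ge J$ with $G'\cap Z\subset J$.
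\end{theorem}

We also use two elementary facts about $\hyp$.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If a convex set is at distance at least $1$ from a closed convex set $D$, its nearest point projection to $D$ has universally bounded diameter.

\item\label{H2} Suppose a piecewise geodesic has $k$ corners, all with angle at least $\pi/2$, and that each segment other than the first and last has length at least $10$. Then the distance between its endpoints is at least its length minus $6k$.
\end{enumerate}

For \ref{H2}, let $x_0,x_1,\dots$ be the vertices. The law of cosines bounds each Gromov product $(x_{i-1}\cdot x_{i+1})_{x_i}$ by $1$. The four point inequality, with constant $2$, then gives $(x_0\cdot x_{i+1})_{x_i}\le3$ by induction.

\section{Horseshoes and walls}\label{sec:horseshoes}

Fix an admissible signed graph $\Gamma$ with edge set $E$.

\subsection{Elements crossing a square}
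Let $Q=I\times I$ be a closed flat square in $\OO$, with sides parallel to the axes and containing no singularity. If there is a periodic element of sign $-1$, center $Q$ at its fixed point.

\begin{definition}
An element $g\in G$ \textbf{crosses} $Q$ if there are affine contractions $p,q\colon I\to\operatorname{int}I$ with $g(p(x),y)=(x,q(y))$ for all $x,y\in I$.
\end{definition}

Such an element is periodic. Its fixed point lies in $\operatorname{int}Q$, and its sign is the sign of the slope of $p$. If $g$ and $g'$ cross $Q$, then so does $gg'$, with contractions $p'p$ and $qq'$. In particular signs multiply.

\begin{lemma}\label{lem:supply}
There are elements $a_e$, $e\in E$, which cross $Q$, such that $a_e$ has the sign of $e$ and the $2|E|$ fixed points $a_e^\pm\in\partial\hyp$ are distinct.
\end{lemma}

\begin{proof}
Consider a periodic element with fixed point in $\operatorname{int}Q$. Suppose that it has sign $+1$, or that it fixes the center. Then its affine model at the fixed point carries a vertical strip of $Q$ onto a horizontal strip of $Q$. Both strips are nonsingular, so the element agrees with its model on the whole vertical strip. Hence it crosses $Q$.

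Periodic points are dense. Squaring if necessary, we get elements of sign $+1$ which cross $Q$ and have infinitely many different fixed points. Suppose that $b$ has sign $-1$ and fixes the center, and let $a$ be one of the previous elements with another fixed point. The elements $ba^j$, $j\ge1$, cross $Q$ and have sign $-1$. Their fixed points are distinct, because a point fixed by two of them would be fixed by a power of $a$ and hence by $b$.

Choose the $a_e$ with the required signs and with distinct fixed points in $\OO$. Two elements of $G$ with a common fixed point in $\partial\hyp$ have a common nonzero power, so the points $a_e^\pm$ are distinct.
\end{proof}

\subsection{A Schottky group}

\begin{definition}
Let $\Sigma\le G$ be a closed quasi-Fuchsian surface subgroup which preserves each disk complementary to its limit circle. The \textbf{core} of $\Sigma$ is the convex hull of that circle, and the \textbf{wall} of $\Sigma$ is the closed $1$-neighborhood $W$ of the core.
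\end{definition}

The set $W$ is convex and $\Sigma$-cocompact. Its complement has two components, which we label the positive side $W^+$ and the negative side $W^-$. The function
\[
\chi_W(x)=\frac{d(x,W^-)}{d(x,W^-)+d(x,W^+)}
\]
is continuous and $\Sigma$-invariant. It equals $0$ on $W^-$ and $1$ on $W^+$.

\begin{construction}\label{con:schottky}
Fix $o\in\hyp$. Choose closed half-spaces $B_e^\pm$ which miss $o$, are pairwise at distance at least $30$, and have $a_e^\pm$ in the interiors of their ideal boundaries. By Theorem \ref{thm:km} there is a wall $U_e$ with the attracting point $a_e^+$ on its positive side and $a_e^-$ on its negative side. For an integer $m$ put
\[
g_e=a_e^{2m+1},\qquad W_e=a_e^mU_e.
\]
Then $g_e$ crosses $Q$ and has the sign of $e$. For large $m$,
\[
W_e\cup W_e^+\subset B_e^+,\qquad g_e^{-1}(W_e\cup W_e^-)\subset B_e^-.
\]
\end{construction}

By ping-pong, $F=\langle g_e:e\in E\rangle$ is free on the $g_e$. To the edge from $u$ to $ug_e$ of its Cayley tree we associate the wall $uW_e$. Ping-pong also gives the following two facts.
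\begin{itemize}
\item For $v\in F$, the point $vo$ is on the positive side of $uW_e$ if $v$ is on the same side of the edge as $ug_e$. Otherwise it is on the negative side.
\item The walls of all edges in the branch at $1$ which begins with $g_e^{\pm1}$ lie in $B_e^\pm$.
\end{itemize}

Apply the second fact at both ends of an edge. We see that all the other walls lie in a finite union of half-spaces, each at distance at least $30$ from the wall of this edge. In particular the walls are pairwise at distance at least $30$, so the orbit map $F\to\hyp$ is a quasi-isometric embedding.

\begin{lemma}\label{lem:positive}
If $m$ is large, a nonempty cyclically reduced word in the $g_e^{\pm1}$ is periodic if and only if it is a positive word.
\end{lemma}

\begin{proof}
Positive words cross $Q$, so they are periodic.

By compactness there is $K_0$, independent of $m$, with the following property: a geodesic joining the ideal boundaries of two of the half-spaces $B_e^\pm$ has a point outside both of them and within $K_0$ of $o$.

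Suppose a cyclically reduced periodic word contains $g_e^{-1}$. After conjugation, its axis in the Cayley tree runs from $g_e$ to $1$. Its axis $\ell$ in $\hyp$ then runs from $B_e^+$ to another of the half-spaces, and $g_e^{-1}\ell$ also joins two of them. So $\ell$ has a point $y\notin B_e^+$ within $K_0$ of $o$, and a point $x$ within $K_0$ of $g_eo$.

For large $m$, the $K_0$-ball about $g_eo$ lies in $B_e^+$. As $\ell\cap B_e^+$ is an initial ray, $x$ precedes $y$. On the other hand,
\[
h(y)-h(x)\le-(2m+1)\alpha(a_e)+2L(K_0+1).
\]
For large $m$ this is less than $-C$, contradicting Lemma \ref{lem:monotone}.
\end{proof}

We fix such an $m$ from now on.

\subsection{The subgroup determined by $\Gamma$}
Labeling each edge $e$ by $g_e$ defines an immersion of $\Gamma$ into the rose of $F$. This identifies $H=\pi_1(\Gamma)$ with a subgroup of $F$. It also identifies the universal cover $T$ of $\Gamma$ with a subtree of the Cayley tree containing $1$.

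By Lemma \ref{lem:positive}, the $H$-conjugacy classes of periodic elements of $H$ are exactly the cycles of $\Gamma$. These elements have nonsingular fixed points, and their signs are the signs of the cycles.

For each $e$ choose an edge of $T$ above it. Let $V_e$ be the wall of this edge and $\Sigma_e$ its surface group. The \textbf{walls of $T$} are the sets $uV_e$ with $u\in H$ and $e\in E$. Different pairs $(u,e)$ give different walls, so $H\cap\Sigma_e=1$. Give $W=uV_e$ the weight $w_W=w_e=\alpha(g_e)$, and let $w=\max_e w_e$. Define
\[
\psi_0(x)=h(x)-\sum_{W\text{ a wall of }T}w_W\bigl(\chi_W(x)-\chi_W(o)\bigr).
\]
The sum is locally finite. Replacing $x$ by $ux$, for $u\in H$, increases it by the signed weight of the path in $T$ from $1$ to $u$. That weight is $\alpha(u)$. Hence $\psi_0$ is $H$-invariant.

Let $Y$ be the closed convex hull of $\{vo:v\text{ a vertex of }T\}$. It is $H$-cocompact and contains the axis of each nontrivial element of $H$. Choose $m_e\in V_e\cap Y$, and call $um_e$ the \textbf{marked point} of $uV_e$.

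\begin{lemma}\label{lem:K}
There is a constant $K$ such that:
\begin{enumerate}[label=(\alph*)]
\item if a geodesic segment runs from a wall $W$ of $T$ to another wall of $T$, and meets $W$ only at its initial point, then this point is within $K$ of the marked point of $W$;
\item each point of $Y$ is within $K$ of two different walls of $T$;
\item $|\psi_0|\le K$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume $W=V_e$. The segment stays at distance at least $1$ from the core of $W$. It ends in one of finitely many half-spaces which do the same. By \ref{H1}, the projection of its initial point to the core lies in a fixed bounded set, and the initial point is at distance $1$ from its projection. Parts (b) and (c) follow from cocompactness, since $T$ has infinitely many edges.
\end{proof}

\section{Virtual faces}\label{sec:faces}

Set $K'=K+(L+w)(K+1)$, and choose $R$ with
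\begin{equation}\label{eq:R}
R>\max(30,K),\qquad \kappa R>3C+3w+2K'.
\end{equation}
None of these constants depends on the cover which we now choose.

\subsection{The cover}

\begin{construction}\label{con:cover}
Surface groups are residually finite. So there are finite index subgroups $\Sigma_e'\le\Sigma_e$ whose nontrivial elements move $m_e$ by at least $R+2K$. Let $J$ be generated by $H$ and the $\Sigma'_e$. Choose compact sets $D_e\subset V_e$ with $\Sigma_e'D_e=V_e$. The set
\[
Z=\{u\in G: d(D_e,uD_{e'})\le R\text{ for some }e,e'\}
\]
is finite. By Theorem \ref{thm:lerf}, choose $G'\ge J$ of finite index with $G'\cap Z\subset J$. Put $N=\hyp/G'$.
\end{construction}

We do not yet know that the $G'$-translates of the $V_e$ are disjoint, so we index them by cosets. In this section a \textbf{wall} is an element $W=u\Sigma'_e$ of $\bigsqcup_eG'/\Sigma'_e$. It has an underlying convex set $uV_e$, a function $\chi_W=\chi_{V_e}\circ u^{-1}$, and a weight $w_W=w_e$.

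A \textbf{block} is a coset $uH\in G'/H$. For each $u\in G'$ and $e\in E$, we say that the wall $u\Sigma'_e$ \textbf{belongs} to the block $uH$, with marked point $um_e$. The marked point is well defined because $H\cap\Sigma'_e=1$. Let $\mathcal I$ be the bipartite graph of this relation. Two properties are immediate.
\begin{itemize}
\item The walls belonging to $uH$ are the $u$-translates of the walls of $T$.
\item If a wall belongs to two different blocks, its two marked points are at least $R+2K$ apart.
\end{itemize}

\begin{lemma}\label{lem:forest}
\begin{enumerate}[label=(\alph*)]
\item The graph $\mathcal I$ is a forest. In particular two different walls share at most one block.
\item Two different walls are at distance at least $30$, and at distance at least $R$ if they share no block.
\item Every wall which meets $Y$ belongs to the block $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
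Consider a path $W_0,\mathcal B_1,W_1,\dots,\mathcal B_k,W_k$ in $\mathcal I$ without backtracking, where $k\ge2$. We claim that $d(W_0,W_k)\ge R$.

Join $W_{i-1}$ to $W_i$ by a shortest segment. It has length at least $30$. By Lemma \ref{lem:K}(a), its endpoints are within $K$ of the marked points for $\mathcal B_i$. So for $0<i<k$, the two endpoints on $W_i$ are joined by a segment in $W_i$ of length at least $R$.

Given $x\in W_0$ and $y\in W_k$, add segments inside $W_0$ and $W_k$ to obtain a piecewise geodesic from $x$ to $y$. It has at most $2k$ corners, and by convexity of the walls its angles are at least $\pi/2$. By \ref{H2}, $d(x,y)\ge30k+R-12k\ge R$. This proves the claim.

A circuit in $\mathcal I$ would give such a path with $W_0=W_k$, so (a) follows.

For (b), suppose $d(uV_e,u'V_{e'})<R$. Then $\Sigma'_eu^{-1}u'\Sigma'_{e'}$ meets $G'\cap Z$, so $u^{-1}u'\in J$. The group $J$ is generated by stabilizers of the block $H$ and of walls adjacent to it, so it preserves their component of $\mathcal I$. Hence the two walls lie in one component. By the claim they are equal or share a block.

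For (c), a wall meeting $Y$ is within $K<R$ of two different walls of the block $H$. If it did not belong to $H$, then by (b) it would share some other block with each of them. This would create a circuit in $\mathcal I$.
\end{proof}

\subsection{The classes}
For $u\in G'$ and $x\in\hyp$, set
\[
\omega(u)=\sum_W\bigl(\chi_W(ux)-\chi_W(x)\bigr),\qquad
\beta(u)=\sum_Ww_W\bigl(\chi_W(ux)-\chi_W(x)\bigr),
\]
where the sums run over all walls. Only the finitely many walls meeting the segment $[x,ux]$ contribute.

The family of walls is $G'$-invariant, so the sums do not depend on $x$ and define homomorphisms. They are integers, as one sees by taking $x$ outside all walls. Define
\[
z=\alpha-\beta,\qquad
\psi(x)=h(x)-\sum_Ww_W\bigl(\chi_W(x)-\chi_W(o)\bigr).
\]
Then $\psi(ux)=\psi(x)+z(u)$ for $u\in G'$.

By Lemma \ref{lem:forest}(c), $\psi=\psi_0$ on $Y$, so $z$ vanishes on $H$. For the same reason, the value of $\omega$ on a cycle of $\Gamma$ is its length.

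A segment of length at most $K$ meets at most $K+1$ walls. Together with Lemma \ref{lem:K}(c), this gives
\begin{equation}\label{eq:block}
|\psi(x)-z(u)|\le K'\quad\text{if $x$ is within $K$ of a marked point for the block $uH$.}
\end{equation}

The next proposition is the heart of the argument. An orbit loses only a bounded amount of $\psi$ while it follows one block, however long it stays, and it gains more than that amount before it reaches another.

\begin{proposition}\label{prop:positive}
If $g\in G'$ is periodic, then either $z(g)>0$ or $g$ is conjugate in $G'$ to an element of $H$.
\end{proposition}

\begin{proof}
Let $\ell$ be the oriented axis of $g$. The walls meet $\ell$ in a locally finite, $g$-invariant family of disjoint closed intervals. If this family is empty or consists of $\ell$ itself, then $\beta(g^k)$ is bounded in $k$. In that case $\beta(g)=0$ and $z(g)=\alpha(g)>0$.

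Otherwise the intervals are compact. List them in order as $[x_i,y_i]=\ell\cap W_i$, $i\in\Z$. Call these the \emph{crossings}, and call the intervals $[y_i,x_{i+1}]$ the \emph{gaps}. A gap is \emph{bound} to a block if $W_i$ and $W_{i+1}$ both belong to that block, and is \emph{free} if there is no such block.

A gap is bound to at most one block. So if all gaps are bound to the same block $uH$, then $g$ preserves this block, and $g\in uHu^{-1}$. Assume this does not happen.

A \emph{switch} is a crossing between two gaps bound to different blocks. A \emph{run} is a maximal sequence of consecutive gaps bound to one block, together with the crossings between them. We estimate the increase $\Delta\psi$ over each kind of interval, using Lemma \ref{lem:monotone}.

\begin{enumerate}
\item On any crossing only one function $\chi_W$ varies, so $\Delta\psi\ge-C-w$.
\item A free gap has length at least $R$ by Lemma \ref{lem:forest}(b), and all the $\chi_W$ are constant on it. So $\Delta\psi\ge\kappa R-C$.
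\item By Lemma \ref{lem:K}(a), the ends of a switch are within $K$ of marked points of one wall for two different blocks. So the switch has length at least $R$, and $\Delta\psi\ge\kappa R-C-w$.
\item By Lemma \ref{lem:K}(a), both ends of a run are within $K$ of marked points for its block. So $\Delta\psi\ge-2K'$ by \eqref{eq:block}.
\end{enumerate}

Call the free gaps and the switches \emph{long}. By assumption there are $k\ge1$ long intervals modulo $g$. The part of $\ell$ between two consecutive long intervals consists of at most one run and at most two further crossings. Summing over a period and using \eqref{eq:R},
\[
z(g)\ge k\bigl(\kappa R-3C-3w-2K'\bigr)>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:face}
Let $\varphi$ be a pseudo-Anosov suspension flow on a closed oriented 3-manifold $M$, and let $\Gamma$ be an admissible signed graph. There are a finite cover $N$ and classes $z,\omega\in H^1(N;\Z)$ such that:
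\begin{enumerate}
\item $z$ is nonnegative on the closed orbits of the lifted flow;
\item there is a bijection $c\mapsto\gamma_c$, respecting powers, from the cycles of $\Gamma$ to the closed orbits on which $z$ vanishes;
\item $\gamma_c$ is nonsingular, its sign is the sign of $c$, and $\omega(\gamma_c)$ is the length of $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
A cycle $c$ is an $H$-conjugacy class of periodic elements of $H$. Let $\gamma_c$ be its $G'$-conjugacy class. We have already verified (3), and that $z(\gamma_c)=0$. Proposition \ref{prop:positive} gives (1) and the surjectivity in (2).

For injectivity, suppose $g=ug'u^{-1}$, where $g,g'\in H$ are nontrivial and $u\in G'$. The axis of $g'$ meets the wall of each edge of its axis in $T$. Hence the axis of $g$ meets at least two walls of the block $uH$. This axis lies in $Y$, so these walls also belong to $H$ by Lemma \ref{lem:forest}(c). By Lemma \ref{lem:forest}(a), $u\in H$.
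\end{proof}

\section{Stretch factors and homological eigenvalues}\label{sec:spectra}

\subsection{Fibrations near the face}
Let $A$ be the adjacency matrix of $\Gamma$. Let $A_\sigma$ be the signed adjacency matrix, in which each edge is counted with its label.

\begin{theorem}\label{thm:spectra}
In the setting of Theorem \ref{thm:face}, suppose that $r(A)>1$ and that the lengths of the cycles of $\Gamma$ have greatest common divisor $1$. There is $n_0$ such that for $n\ge n_0$ the class $\eta_n=nz+\omega$ is dual to a connected cross section $S_n$, with $|\chi(S_n)|$ growing linearly in $n$. The monodromies $f_n$ satisfy:
\begin{enumerate}[label=(\alph*)]
\item $\lambda(f_n)\to r(A)$ exponentially fast;
\item $\det(I-tf_{n*})\equiv(1-t)^2\det(I-tA_\sigma)\pmod{t^{\,n-n_0+1}}$;
\item $\rho(f_n)\to\max(1,r(A_\sigma))$, exponentially fast if $r(A_\sigma)>1$.
\end{enumerate}
\end{theorem}

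\begin{proof}
Let $\Phi$ be as in \ref{F1}. On each of its finitely many simple cycles, either $z\ge1$, or $z=0$ and $\omega\ge1$. So some $\eta_{n_0}$ is positive on all cycles of $\Phi$, and hence on all closed orbits. For $n\ge n_0$ the class $\eta_n$ is also positive, and
\begin{equation}\label{eq:long}
z(\gamma)\ne0\quad\Longrightarrow\quad\eta_n(\gamma)>n-n_0.
\end{equation}
The class $\eta_n$ is primitive because $\eta_n(\gamma_c)$ is the length of $c$. So \ref{F2} applies.

The class $z$ is nonzero, being positive on the singular orbits. Since $N$ is hyperbolic, the Thurston norm of $\eta_n$ grows linearly. Also $z$ and $\omega$ are linearly independent, so $b_1(N)\ge2$.

(a) Put $s_n=\log\lambda(f_n)$ and $s_\infty=\log r(A)>0$. The sum $\sum_ce^{-s\omega(\gamma_c)}$ over cycles of $\Gamma$ has abscissa of convergence $s_\infty$. By \ref{F2}, $s_n\ge s_\infty$.

Represent $z$ on $\Phi$ by nonnegative integer weights and $\omega$ by any integer weights. Let $\Phi_0$ be the subgraph of edges of $z$-weight zero, and let $B(s)$ be its matrix for the weights $\omega$. Then
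\begin{equation}\label{eq:matrices}
B_{\eta_n}(s)=B(s)+O(e^{-ns_\infty})
\end{equation}
uniformly for $s\in[s_\infty,s_\infty+1]$.

The cycles of $\Phi_0$ map boundedly finite-to-one to the orbits $\gamma_c$. Therefore $r(B(s))<1$ for $s>s_\infty$. By \eqref{eq:radius} and continuity of the spectral radius, $s_n\to s_\infty$.

The real analytic function $D(s)=\det(I-B(s))$ is nonzero for $s>s_\infty$. So $|D(s)|\ge c_0|s-s_\infty|^j$ near $s_\infty$, for some $c_0>0$ and $j\ge1$. By \eqref{eq:radius} we have $\det(I-B_{\eta_n}(s_n))=0$, so \eqref{eq:matrices} gives $D(s_n)=O(e^{-ns_\infty})$. Hence $s_n-s_\infty=O(e^{-ns_\infty/j})$.

(b) Let $1\le k\le n-n_0$. By \eqref{eq:long}, the fixed points of $f_n^k$ lie on the orbits $\gamma_c$ with $c$ of length $k$. If $c$ is the $d$th power of a primitive cycle, then $\gamma_c$ is the $d$th power of a primitive orbit. It accounts for $k/d$ fixed points, each of index minus the sign of $c$. The cycle $c$ also accounts for $k/d$ based closed paths. By the Lefschetz formula,
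\[
2-\tr f_{n*}^k=-\tr A_\sigma^k.
\]
Now use the identity $\det(I-tX)=\exp\bigl(-\sum_k\tr(X^k)\,t^k/k\bigr)$.

(c) Let $q_n$ and $q$ be the two sides of the congruence in (b). By \ref{F3}, the polynomials $q_n-q$ have bounded length. So for each $\theta<1$, part (b) gives $q_n-q=O(\theta^n)$ on the disk $|t|\le\theta$.

Choose $\theta$ so that $q$ has no zero on the boundary of this disk. By Rouch\'e's theorem, a zero of $q$ of multiplicity $j$ in the disk is within $O(\theta^{n/j})$ of $j$ zeros of $q_n$. For large $n$, there are no other zeros of $q_n$ in the disk. Finally, $1/\rho(f_n)$ is the least modulus of a zero of $q_n$, and $\rho(f_n)\ge1$. This proves (c).
\end{proof}

\subsection{Almost orientable fibrations}

\begin{theorem}\label{thm:agol}
Let $M$ be a finite volume hyperbolic 3-manifold and let $\lambda>1$ be a weak Perron number. There are a finite cover $N$ of $M$, a constant $c>0$, and fibrations of $N$ with connected fibers $S_n$ and monodromies $f_n$, such that $|\chi(S_n)|\to\infty$ and
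\[
|\lambda(f_n)-\lambda|+|\rho(f_n)-\lambda|\le e^{-c|\chi(S_n)|}.
\]
If $M$ is oriented and fibered, these fibrations can be taken transverse to the lift of the given suspension flow.
\end{theorem}

\begin{proof}
Every finite volume hyperbolic 3-manifold virtually fibers \cite{Ago13,Wis21}. So assume that $M$ is the mapping torus of an orientation-preserving pseudo-Anosov map $f$ of an oriented surface $S$.

Take a strongly connected directed graph with spectral radius $\lambda$. Add a new vertex, a loop at that vertex, and one edge into it from the old graph. Label every edge $+1$. The resulting signed graph $\Gamma$ is admissible and has a cycle of length $1$. It satisfies $A_\sigma=A$ and $r(A)=\lambda$. If $S$ is closed, the result follows from Theorem \ref{thm:spectra} after discarding finitely many terms.

Suppose $S$ has punctures. By residual finiteness, $\pi_1(S)$ has a characteristic finite index subgroup which contains neither a loop around a puncture nor the square of one. Lift $f$ to the corresponding cover. The mapping torus of the lift covers $M$, and every puncture now has at least three prongs. Filling in the punctures gives a pseudo-Anosov map of a closed surface.

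Apply the closed case to its mapping torus, and then delete the preimage of the filled orbits. This gives a finite cover of $M$ with a sequence of fibrations. Puncturing a fiber does not change the stretch factor. It adds only roots of unity to the homological spectrum, because the monodromy permutes the punctures. The number of punctures is a sum of values of $\eta_n$, so it is $O(n)$. The estimate therefore persists with a smaller $c$.
\end{proof}

When a flow has an odd-pronged singular orbit, all its virtual monodromies have $\rho<\lambda$. The following Liouville-type inequality shows that the form of the error term is then optimal for positive real eigenvalues.

\begin{proposition}\label{prop:sharp}
Fix a pseudo-Anosov suspension flow on a closed oriented $N$ with $b_1(N)\ge2$, and fix $\Lambda>1$. There is $c'>0$ with the following property. If $f$ is the monodromy of a connected cross section of genus $g$, if $\rho(f)$ is an eigenvalue of $f_*$, and if $\rho(f)<\lambda(f)\le\Lambda$, then $\lambda(f)-\rho(f)\ge e^{-c'g}$.
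\end{proposition}

\begin{proof}
Write $\lambda=\lambda(f)$ and $\rho=\rho(f)$, and let $p$ be the characteristic polynomial of $f_*$. By \ref{F3} its length is at most some $L_1$, independent of $f$. By \eqref{eq:radius}, $\lambda$ is a root of a nonzero integer Laurent polynomial of bounded length. So its Mahler measure is at most some $L_2$.

The algebraic integer $\lambda$ has degree at most $6g$ \cite{Thu88}, and $p(\lambda)\ne0$. The norm of $p(\lambda)$ is a nonzero integer, so $|p(\lambda)|\ge L_1^{-6g}L_2^{-2g}$. On the other hand,
\[
|p(\lambda)|=|p(\lambda)-p(\rho)|\le2gL_1\Lambda^{2g}(\lambda-\rho).\qedhere
\]
\end{proof}

\subsection{A dichotomy}

\begin{corollary}\label{cor:dichotomy}
Let $\varphi$ be a pseudo-Anosov suspension flow on a closed oriented 3-manifold. Either $\rho(f)=\lambda(f)$ for all virtual monodromies $f$ of $\varphi$, or both of the following hold.
\begin{enumerate}
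\item The pairs $(\rho(f),\lambda(f))$ are dense in $\{(x,y):1\le x\le y\}$.
\item For any integers $c_1,\dots,c_m$, some virtual monodromy satisfies $\det(I-tf_*)\equiv1+c_1t+\dots+c_mt^m\pmod{t^{m+1}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\varphi$ has no orbit of sign $-1$, and let $f$ be a virtual monodromy. Every nonsingular fixed point of $f^k$ has index $-1$. So $\tr f_*^k$ differs by a bounded amount from the number of fixed points of $f^k$. Hence $\rho(f)=\lambda(f)$.

Otherwise every signed graph is admissible. For (1), take a directed circle of length $k$ with positive edges. Replace one edge by $p$ positive and $q$ negative parallel edges, where $p>q\ge1$. Attach a positive loop as in the proof of Theorem \ref{thm:agol}. By Theorem \ref{thm:spectra}, the point $\bigl((p-q)^{1/k},(p+q)^{1/k}\bigr)$ is a limit of pairs $(\rho(f),\lambda(f))$. Such points are dense in the region.

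For (2), choose an integer polynomial $P$ with
\[
(1-t)^2P(t)\equiv1+c_1t+\dots+c_mt^m\pmod{t^{m+1}}.
\]
Then $P(t)=\det(I-tX)$ for some integer matrix $X$. Realize $X$ as a signed adjacency matrix. For each ordered pair of vertices, equal or not, add one positive and one negative edge. This leaves $A_\sigma=X$ and ensures the hypotheses of Theorem \ref{thm:spectra}. Now apply part (b) of that theorem.
\end{proof}

\section{Examples}

\begin{example}[Two positive loops]
Let $\Gamma$ have one vertex and two positive loops. Every closed hyperbolic 3-manifold then has a finite cover with fibrations satisfying $\lambda(f_n)\to2$ and $\rho(f_n)\to2$. The polynomials $\det(I-tf_{n*})$ converge to $(1-t)^2(1-2t)$. For large $n$ there is exactly one eigenvalue near $2$, so it is real. If the flow has an odd-pronged singular orbit, Proposition \ref{prop:sharp} applies, and $-\log(\lambda(f_n)-\rho(f_n))$ is comparable to the genus of the fiber.
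\end{example}

\begin{example}[Smale's horseshoe]
Give the two loops opposite signs, and take a flow with an orbit of sign $-1$. Again $\lambda(f_n)\to2$, but now $A_\sigma=0$ and $\rho(f_n)\to1$. The same flow therefore has virtual monodromies whose homology detects almost all of their entropy, and others whose homology detects almost none of it.
\end{example}

\section{Questions}

\subsection{Exact orientability}
An odd-pronged singular orbit survives in every cover and meets every cross section. So a full answer to Agol's question must leave the lifted fibered cone. Theorem \ref{thm:face} supplies many faces through which to leave it. When the cone on the other side is fibered, how do the singular orbits change?

\subsection{Prescribing the endperiodic map}
We prescribe the closed orbits of a face and their signs, but not the sutured manifold which contains them. Which of the veering branched surfaces of \cite{LT23} occur on the boundary of a fibered cone in a given commensurability class?

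\end{document}
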